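\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}

\title{Private Fully Dynamic Algorithms for Counting Queries\\
with Relative Error and Related Graph Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering many counting queries is a central task in differential privacy.
With purely additive guarantees, the error must grow polynomially with the
size of the data. Polylogarithmic additive error is known to be possible if
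a small \emph{relative} error is also allowed, provided that the dataset and
the list of queries are both fixed in advance.

We remove both restrictions. We give an $(\eps,\delta)$-differentially
private algorithm that processes $T$ insertions and deletions over a domain
of size $N$ and answers $Q$ adaptively chosen counting queries. Every answer
is correct up to a factor of $1\pm\zeta$ and an additive error of
$\mathrm{polylog}(N,T,Q,1/\delta,1/\zeta)/(\eps\zeta)$. To our knowledge,
this is the first such guarantee for adaptive queries, even on static data,
and the first under deletions, even for fixed queries. The algorithm is a
\emph{tiered level data structure}. It resembles the level data structure
that Liu et al.\ [SPAA '22] used for dynamic $k$-core decomposition, and it
turns an amortized bound on level changes into a bound for every single
record.

A short framework then gives polynomial-time private algorithms for fully
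dynamic graphs. They release $(1\pm\zeta)$-approximate coreness values, a
low out-degree ordering, and a densest subgraph after every update, all with
polylogarithmic additive error. A variant estimates each coreness value $k$
to within $\tO(\sqrt{k/\eps}+1/\eps)$, and we show that the dependence on
$k$ is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

Many analyses of sensitive data come down to \emph{counting queries}: how
many records have a given property? Marginals, range counts, and the degrees
and cuts of a graph all have this form. Private multiplicative
weights~\cite{HR10} answers a very large number of adaptively chosen
counting queries on a dataset of $m$ records with additive error
$\tO(\sqrt m)$, and in general the square root is
necessary~\cite{DN03,BUV14}. Such a guarantee says nothing about a query
whose answer is below $\sqrt m$. This matters for graphs, where the
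quantities of interest are often degrees, and degrees can be far smaller
than the square root of the number of edges.

Ghazi et al.~\cite{PREM25} showed that the additive error drops to
polylogarithmic once a factor of $1\pm\zeta$ is tolerated. Their algorithm
takes one dataset and the complete list of queries as input. Two natural
settings are left open. The first is the \emph{online} setting, where each
query may depend on earlier answers. The second is \emph{continual
release}~\cite{DNPR10,CSS11}, where the data changes over time. Insertions
alone can be handled by adding up answers over disjoint blocks of the
stream. Deletions are harder, because relative error does not survive
subtraction.

The same obstacle appears for graphs. Static private algorithms for $k$-core
decomposition and densest subgraph have polylogarithmic additive
error~\cite{DLRSSY22,DHLLSZ25,DKLV25}. With a constant multiplicative error,
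so do continual release algorithms for insertion-only
streams~\cite{ELMZ24}. For streams with deletions, \emph{we know of no
earlier algorithm for either problem with constant multiplicative error and
polylogarithmic additive error}.

This paper handles adaptive queries and deletions with a single algorithm,
and derives the graph results from it. Section~\ref{sec:prelims} sets up the
model, Section~\ref{sec:tech} explains the ideas and states the results, and
Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:tlds}
describes and analyzes the data structure. Section~\ref{sec:framework} turns
it into a framework, which we apply to $k$-core decomposition
(Section~\ref{sec:kcore}) and densest subgraph (Section~\ref{sec:dense}).
Section~\ref{sec:sqrt} proves the square-root error bound and the lower
bound.

\section{Preliminaries}\label{sec:prelims}

Throughout, $X$ is a public domain of $N\ge2$ \defn{items}, $T\ge 2$,
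$\eps,\zeta\in(0,1]$, and $\delta,\beta\in(0,1/2]$. The notation $\tO$ hides
factors polylogarithmic in $N$, $T$, $Q$, $1/\delta$, $1/\beta$ and
$1/\zeta$. Table~\ref{tbl:notation} collects our symbols.

\begin{definition}[Stream]
A \defn{stream} is a sequence $\sigma_1,\dots,\sigma_T$ of updates to an
initially empty multiset over $X$. The update $+x$ adds a \defn{record} with
item $x$. The update $-x$ removes one record with item $x$, if there is one.
The update $\bot$ does nothing. We write $D_t$ for the multiset after $t$
updates.
\end{definition}

\begin{definition}[Counting Query]
A \defn{counting query} is a set $q\subseteq X$. Its value $D(q)$ is the
number of records of $D$ whose item lies in $q$. For weights
$w:X\to\mathbb R_{\ge0}$, we write $w(q)=\sum_{x\in q}w(x)$.
\end{definition}

\begin{definition}[$(\zeta,\alpha)$-Approximation]
A number $\hat c$ is a \defn{$(\zeta,\alpha)$-approximation} of $c\ge0$ if
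$|\hat c-c|\le\zeta c+\alpha$.
\end{definition}

\myparagraph{Model Definitions}
The stream is secret and fixed in advance. After each update, an
\defn{analyst} may ask any number of counting queries about the current
multiset, up to $Q$ in total. Each query may depend on everything that the
algorithm has released so far. We use the standard \emph{event-level} notion
of privacy.

\begin{definition}[Differential Privacy~\cite{DMNS06,DNPR10}]
Two streams are \defn{neighbors} if one is obtained from the other by
replacing one update with $\bot$. An algorithm is
\defn{$(\eps,\delta)$-private} if, for every analyst and all neighbors
$\sigma,\sigma'$, the distributions $P,P'$ of its releases satisfy
$P(S)\le e^{\eps}P'(S)+\delta$ for every event $S$.
\end{definition}

The Laplace distribution $\mathrm{Lap}(b)$ has density $e^{-|z|/b}/(2b)$. We
count drawing a sample from it as one operation.

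\myparagraph{Graph Streams}
Here $X$ is the set of pairs from a public set $V$ of $n$ vertices, and
every $D_t$ is the edge set of a simple graph $G_t$. Two graph streams are
\defn{edge-neighbors} if one is obtained from the other by replacing with
$\bot$ either one update, or two successive updates to the same edge. This
hides the presence or absence of an edge during one time interval.
Edge-neighbors are at distance at most two in the neighbor relation. Hence
an $(\eps/2,\delta/3)$-private algorithm is $(\eps,\delta)$-private for
edge-neighbors, since $(1+e^{\eps/2})\delta/3\le\delta$. We use this
rescaling in all graph results without further comment.

Let $\deg_G(v,S)$ be the number of neighbors of $v$ in $S$. The
\defn{coreness} of $v$ is $k(v)=\max_{S\ni v}\min_{u\in S}\deg_G(u,S)$. The
\defn{density} of a nonempty set $S$ is $\rho(S)=|E(S)|/|S|$, and $\rho^*$
is the maximum density.

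\begin{table}[t]
\centering\small
\begin{tabular}{cl}
\toprule
Symbol & Meaning\\
\midrule
$N,\ T,\ Q$ & domain size, stream length, number of queries\\
$\zeta,\ \alpha,\ \beta$ & relative error, additive error, failure probability\\
$L,\ R,\ \tau$ & top level, number of tiers, charges per record in one tier\\
$\ell_g(x),\ w_g(x)$ & level and weight of item $x$ in tier $g$ (public)\\
$D^g$ & records currently in tier $g$ (secret)\\
$b,\ \nu,\ M$ & noise scale, noise bound, maximum number of tests\\
\bottomrule
\end{tabular}
\caption{Notation.}\label{tbl:notation}
\end{table}

\section{Technical Overview}\label{sec:tech}

Our algorithm resembles the level data structure, in the form that Liu, Shi,
Yu, Dhulipala and Shun~\cite{LSYDS22} used to maintain approximate coreness
values. It goes back to Bhattacharya et al.~\cite{BHNT15} and Henzinger et
al.~\cite{HNW20}. Each vertex has an integer level, which encodes an
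estimate on a geometric scale. Two invariants bound a count from above and
from below, with a multiplicative gap between the bounds. A vertex moves
only when an invariant fails. Because of the gap, every move lowers a
potential function in proportion to the number of edges involved, while an
update raises the potential only slightly. So an edge is involved in
polylogarithmically many moves \emph{on average}, even if the true values
change all the time.

We use an analogous scheme with privacy loss in the role of work. Every item of the
domain has a public level, which encodes a weight. A query is answered from
the weights, after noisy tests have checked an upper and a lower invariant.
If a test finds a violation, all items in the query move by one level. A
record loses privacy essentially only in the moves that involve
it~\cite{KMS21,CL23}, and a potential argument bounds the average number of
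these moves.

An average is not enough for privacy, which must hold for every record. For
example, suppose that one record stays in $q$ forever while large batches of
other records enter and leave $q$. Each batch forces moves, and the
long-lived record is involved in all of them.

Our main step is to stack several copies of the structure, which we call
\emph{tiers}. A record starts in the first tier. Once it has been involved
in twice as many moves as the average bound, it is silently transferred to
the next tier. A transfer looks like a deletion to one tier and like an
insertion to the next, and the potential argument tolerates both. Nothing is
ever rebuilt. Each tier passes on at most half of the records that it
receives, so $O(\log T)$ tiers suffice. The answer to a query is a sum over
the tiers with no subtraction, so relative error is preserved.

Table~\ref{tbl:results} summarizes the results, and the formal statements
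follow.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Problem & Updates & Error for a true value $c$ & Reference\\
\midrule
Adaptive queries & none & $\tO(\sqrt{|D|/\eps})$ & \cite{HR10}\\
Fixed queries & fully dynamic & $\tO(\sqrt{|D_t|/\eps}+1/\eps)$ & \cite{QY22}\\
Fixed queries & none & $\zeta c+\tO(1/(\eps\zeta))$ & \cite{PREM25}\\
\midrule
Adaptive queries & fully dynamic & $\zeta c+\tO(1/(\eps\zeta))$ & Theorem~\ref{thm:main}\\
Coreness & fully dynamic & $\zeta c+\tO(1/(\eps\zeta))$ & Theorem~\ref{thm:kcore}\\
Densest subgraph & fully dynamic & $\zeta c+\tO(1/(\eps\zeta))$ & Theorem~\ref{thm:dense}\\
All three values & fully dynamic & $\tO(\sqrt{c/\eps}+1/\eps)$ & Corollary~\ref{cor:sqrt}\\
\bottomrule
\end{tabular}
\caption{Earlier bounds for counting queries (top) and our bounds
(bottom).}\label{tbl:results}
\end{table}

\begin{theorem}[Fully Dynamic Counting Queries]\label{thm:main}
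There is an $(\eps,\delta)$-private algorithm that processes a stream of
length $T$ and answers $Q$ adaptively chosen counting queries in time
$\mathrm{poly}(N,T,Q,1/\zeta)$. With probability at least $1-\beta$, all
answers are $(\zeta,\alpha)$-approximations, where
\[
\alpha=O\!\left(\frac{\log T}{\eps}
\left(\frac{\sqrt{\log T\,\log(NT)\,\log(1/\delta)}}{\zeta}+\log\frac1\delta\right)
\log\frac{QT\log N}{\zeta\beta}\right).
\]
\end{theorem}

\begin{corollary}[Fully Dynamic Synthetic Data]\label{cor:synth}
Let $\mathcal F$ be a family of counting queries. There is an
$(\eps,\delta)$-private algorithm that releases nonnegative weights $w^{(t)}$
on $X$ after every update. With probability at least $1-\beta$, for all $t$
and all $q\in\mathcal F$, the value $w^{(t)}(q)$ is a
$(\zeta,\alpha)$-approximation of $D_t(q)$, where $\alpha$ is the bound of
Theorem~\ref{thm:main} with $Q=|\mathcal F|$.
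\end{corollary}

In the next two theorems, $\alpha$ is the bound of Theorem~\ref{thm:main}
with $N=Q=n^2$. If $T$, $1/\delta$, $1/\beta$ and $1/\zeta$ are polynomial
in $n$, then $\alpha=O(\log^{7/2}n/(\eps\zeta))$. Both algorithms are
$(\eps,\delta)$-private for edge-neighbors and run in time
$\mathrm{poly}(n,T,1/\zeta)$. Their guarantees hold for all time steps at
once with probability at least $1-\beta$.

\begin{theorem}[Fully Dynamic $k$-Core Decomposition]\label{thm:kcore}
After every update, we can release a $(\zeta,\alpha)$-approximation of the
coreness of every vertex. We can also release an ordering of $V$ in which
every vertex $v$ has at most $(1+\zeta)k(v)+\alpha$ later neighbors.
\end{theorem}

\begin{theorem}[Fully Dynamic Densest Subgraph]\label{thm:dense}
After every update, we can release a $(\zeta,\alpha)$-approximation of
$\rho^*$ and a vertex set of density at least $(1-\zeta)\rho^*-\alpha$.
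\end{theorem}

Running several values of $\zeta$ at once removes that parameter.

\begin{corollary}[Square-Root Error]\label{cor:sqrt}
Counting queries, coreness values and $\rho^*$ can each be released
$(\eps,\delta)$-privately on fully dynamic streams so that, with probability
at least $1-\beta$, every true value $c$ is estimated to within
$\tO(\sqrt{c/\eps}+1/\eps)$.
\end{corollary}

For constant $\eps$, the square root and the factor $1/\zeta$ are both
necessary.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $d\ge2^{11}$ be a power of two. There are $n=2d+3$ and $T=O(d^3)$ for
which no $(1,1/10)$-private algorithm can, with probability $9/10$, estimate
all coreness values that are at most $d$ to within $\sqrt d/40$ at all
times. Consequently, for small $\zeta$, private
$(\zeta,\alpha)$-approximation of coreness requires $\alpha=\Omega(1/\zeta)$
already for some $n,T=\mathrm{poly}(1/\zeta)$.
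\end{theorem}

\section{Comparisons with Other Related Work}\label{sec:related}

\paragraph{Private Query Release}
Maintaining public weights and correcting them after a noisy test is the
method of Hardt and Rothblum~\cite{HR10}, generalized by Gupta, Roth and
Ullman~\cite{GRU12}. Our weights are not normalized, and our potential for a
single tier is a form of the one used to analyze Winnow~\cite{Lit88}.
Cummings et al.~\cite{CKLT18} treat growing databases, and Qiu and
Yi~\cite{QY22} treat deletions. Their errors depend polynomially on the size
of the whole dataset. In Corollary~\ref{cor:sqrt}, that size is replaced by
the value of the query.

The closest work is that of Ghazi et al.~\cite{PREM25}. They also use
multiplicative updates and a logarithmic number of parts of geometrically
decreasing mass. Their parts are subsets of the domain, and each is
completed against the entire query family before the next is started. Our
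tiers are secret sets of records, and all of them evolve together. This is
what lets us handle adaptive queries and deletions.

\paragraph{Charging Individual Records}
Kaplan, Mansour and Stemmer~\cite{KMS21} showed that a sparse vector
algorithm can run indefinitely if it discards each record that has
contributed to too many positive answers. Cohen and Lyu~\cite{CL23}
generalized and sharpened this idea. Our privacy analysis is an instance of
their method, although we prove what we need from scratch. Discarded records
make later counts inaccurate. We keep those records in further tiers and
show that few tiers are needed.

\paragraph{Private Graph Algorithms}
Dhulipala et al.~\cite{DLRSSY22} first used the level data structure for
privacy, on static graphs. There, vertices only move up, so the number of
levels bounds the exposure of each edge. Better static bounds appear
in~\cite{DHLLSZ25,DKLV25}. Under continual release, Fichtenberger, Henzinger
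and Ost~\cite{FHO21} approximate monotone graph parameters. Epasto et
al.~\cite{ELMZ24} release approximate core decompositions and densest
subgraphs of insertion-only streams, and also achieve sublinear space, which
we do not. For fully dynamic streams, the generic approach of recomputing at
intervals gives additive error polynomial in $T$~\cite{JRSS23,RS25}.
Polynomial lower bounds on purely additive error are known for several graph
problems~\cite{ELMZ24,RS25,AHSS25}, and Theorem~\ref{thm:lower} uses the
same kind of reduction. Aamand, Chen and Silwal~\cite{ACS26} use
multiplicative error to avoid such bounds for distinct elements and the
second frequency moment. Those are not counting queries, and our results do
not cover them.

\section{Fully Dynamic Counting Queries}\label{sec:tlds}

This section proves Theorem~\ref{thm:main}.

\subsection{Algorithm Overview}

The structure has a public part and a secret part. The public part gives
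each item one level in each tier. The secret part gives each record an
\defn{age}, which is the number of moves that it has been charged for. The
age of a record determines its tier. Updates change only the secret part and
release nothing. A query sweeps through the tiers from lowest to highest and
repairs the invariants of each in turn. Records only move to higher tiers,
so a finished tier is not disturbed by the rest of the sweep. The insertion
procedure of~\cite{LSYDS22} sweeps its levels in the same order for the same
reason.

\subsection{Detailed Algorithm}

We use the parameters
\begin{gather*}
\eta=\zeta/6,\qquad L=\lceil\log_{1+\eta}(NT)\rceil,\qquad
\tau=\lceil L/\eta\rceil,\qquad R=\lfloor\log_2T\rfloor+1,\\
M=2(\tau T+QR),\qquad
b=\frac1\eps\max\left\{5\sqrt{R\tau\ln(1/\delta)},\ 16\ln(1/\delta)\right\},\qquad
\nu=b\ln(M/\beta).
\end{gather*}

\myparagraph{Data Structures}
For each tier $g\in\{1,\dots,R\}$, each item $x$ has a \defn{level}
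$\ell_g(x)\in\{0,\dots,L\}$, which is initially $0$. Its \defn{weight} in
that tier is $w_g(x)=(1+\eta)^{\ell_g(x)}/N$. We write $w=\sum_g w_g$.

Each record has an age in $\{0,\dots,R\tau\}$. Tier $g$ holds the multiset
$D^g$ of current records whose age lies in $[(g-1)\tau,\,g\tau)$. A record
of age $R\tau$ is in no tier. We will show that, with probability at least
$1-\beta$, no record reaches this age.

On a query $q$, the algorithm establishes the following two invariants in
every tier $g$. They need not hold for any other query.

\begin{invariant}[Count Upper Bound]\label{inv:upper}
$D^g(q)\le(1+3\eta)\,w_g(q)+2\nu+2$.
\end{invariant}

\begin{invariant}[Count Lower Bound]\label{inv:lower}
$D^g(q)\ge(1-3\eta)\,w_g(q)-2\nu-2$.
\end{invariant}

\begin{algorithm}[t]
\caption{$\mathsf{Update}(\sigma_t)$}\label{alg:update}
\begin{algorithmic}[1]
\If{$\sigma_t=+x$} add a record with item $x$ and age $0$.\EndIf
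\If{$\sigma_t=-x$} remove a record of \emph{smallest} age among those with
item $x$, if there is one.\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\mathsf{Query}(q)$}\label{alg:query}
\begin{algorithmic}[1]
\For{$g=1,\dots,R$}
  \Loop
    \State $c\gets D^g(q)$ and $y\gets w_g(q)$.
    \If{$\mathsf{Test}\big(c-(1+3\eta)y\big)$}\label{line:up}
      \State $\ell_g(x)\gets\min\{\ell_g(x)+1,L\}$ for all $x\in q$.
    \ElsIf{$\mathsf{Test}\big((1-3\eta)y-c\big)$}\label{line:down}
      \State $\ell_g(x)\gets\max\{\ell_g(x)-1,0\}$ for all $x\in q$.
    \Else
      \State Leave the loop and go on to the next tier.
    \EndIf
    \State Add one to the age of each record of $D^g$ whose item is in $q$.\label{line:charge}
  \EndLoop
\EndFor
\State \Return $w(q)$.
\end{algorithmic}
\end{algorithm}

\myparagraph{Procedures}
Algorithms~\ref{alg:update} and~\ref{alg:query} give the pseudocode. The
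call $\mathsf{Test}(z)$ draws a fresh $\xi\sim\mathrm{Lap}(b)$ and returns
true if $z+\xi\ge\nu+2$. We call this outcome a \defn{hit}, and we say that
the $c$ records on Line~\ref{line:charge} are \defn{charged} for it. If an
$(M+1)$-st test is requested, the algorithm aborts instead. The outcomes of
all tests are public. Together with the queries, they determine all levels
and answers.

\subsection{Potential Argument}\label{sec:potential}

Draw the $M$ noise values in advance, and call the run \defn{good} if all of
them have absolute value at most $\nu$. Since
$\Pr[|\xi|>\nu]=e^{-\nu/b}=\beta/M$, the run is good with probability at
least $1-\beta$. In a good run, a hit of $\mathsf{Test}(z)$ implies $z\ge2$,
and a miss implies $z\le2\nu+2$.

Write $x_r$ for the item of record $r$. The potential of tier $g$ is
\[
\Phi_g=\sum_{r\in D^g}\big(L-\ell_g(x_r)\big)+\frac1\eta\sum_{x\in X}w_g(x).
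\]
It starts at $1/\eta$. It never falls below this value, because the first
sum is nonnegative and every weight is at least $1/N$. A record that enters
the tier raises $\Phi_g$ by at most $L$. A record that leaves, by deletion
or by transfer, does not raise it.

\begin{lemma}\label{lem:drop}
In a good run, consider a hit in tier $g$ for which $c$ records are charged.
The resulting change of levels lowers $\Phi_g$ by at least $2\eta(c+1)$.
\end{lemma}

\begin{proof}
Recall that $\eta\le1/6$.

\emph{The items move up (Line~\ref{line:up}).} Here
$c-(1+3\eta)y\ge2$. Every $x\in q$ has $w_g(x)\le y<c\le T$, so
$\ell_g(x)<L$ and its level does rise. The first term of $\Phi_g$ falls by
$c$, and the second rises by $y$. Since $1/(1+3\eta)\le1-2\eta$, the change
is
\[
y-c\le(1-2\eta)(c-2)-c=-2\eta c-2(1-2\eta)\le-2\eta(c+1).
\]

\emph{The items move down (Line~\ref{line:down}).} Here
$(1-3\eta)y-c\ge2$, so $(1-3\eta)(y-1)\ge c+1$. The first term rises by at
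most $c$. The items on level $0$ have total weight at most $1$, and every
other item of $q$ loses an $\eta/(1+\eta)$ fraction of its weight. So the
second term falls by at least
\[
\frac{y-1}{1+\eta}\ge\frac{c+1}{(1+\eta)(1-3\eta)}\ge\frac{c+1}{1-2\eta}
\ge(1+2\eta)(c+1).
\]
The change is therefore at most $c-(1+2\eta)(c+1)\le-2\eta(c+1)$.
\end{proof}

\begin{lemma}\label{lem:halving}
At every moment of a good run, there have been at most $\tau T$ hits, and
every current record is in some tier.
\end{lemma}

\begin{proof}
Let $m_g$ be the number of records that have reached age $(g-1)\tau$ so far,
including records that were later deleted. Then $m_1\le T$. For $g\le R$,
the total increase of $\Phi_g$ is at most $Lm_g$, and $\Phi_g$ is at least
its initial value. Summing Lemma~\ref{lem:drop} over the hits in tier $g$
gives
\begin{equation}\label{eq:sum}
\sum_{\text{hits in tier }g}(c+1)\le\frac{Lm_g}{2\eta}\le\frac{\tau m_g}{2}.
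\end{equation}
A record that has reached age $g\tau$ was charged $\tau$ times in tier $g$.
Hence $\tau m_{g+1}\le\tau m_g/2$. It follows that $m_{R+1}\le T/2^R<1$, so
no record reaches age $R\tau$. By~\eqref{eq:sum}, the number of hits is at
most $\sum_g\tau m_g/2\le\tau T$.
\end{proof}

\subsection{Accuracy Analysis}

\begin{lemma}\label{lem:accuracy}
A good run does not abort. Whenever $\mathsf{Query}(q)$ returns at time $t$
in a good run, $w(q)$ is a $(\zeta,\alpha)$-approximation of $D_t(q)$ for
$\alpha=4R(\nu+1)$.
\end{lemma}

\begin{proof}
An iteration of the loop makes at most two tests. So when an $(M+1)$-st test
is requested, at least $\tau T+QR$ iterations have been completed. Fewer
than $QR$ of them finished a tier, because the current tier of the current
query is unfinished. All the others contain a hit, which contradicts
Lemma~\ref{lem:halving}.

The algorithm finishes tier $g$ only after both tests miss. At that moment,
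Invariants~\ref{inv:upper} and~\ref{inv:lower} hold for tier $g$. Processing
higher tiers changes neither $D^g$ nor $w_g$. So the invariants hold in all
tiers when the query returns. By Lemma~\ref{lem:halving}, the tiers
partition $D_t$. Summing the invariants over the tiers gives
\[
|w(q)-D_t(q)|\le\tfrac\zeta2\,w(q)+\tfrac\alpha2 .
\]
Since $\zeta\le1$, this implies $w(q)\le2D_t(q)+\alpha$. Substituting on the
right gives $|w(q)-D_t(q)|\le\zeta D_t(q)+\alpha$.
\end{proof}

\subsection{Privacy Analysis}

This subsection does not assume that the run is good. It suffices to
consider deterministic analysts, since we can condition on the analyst's
coins. Fix such an analyst, who sees the outcomes of all tests. The outcomes
so far then determine the time step, query, tier and type of the next test,
as well as all levels. None of these depends on the stream in any other way.

Fix neighbors $\sigma$ and $\sigma'$. Given a sequence of outcomes, run the
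algorithm on both streams with these outcomes forced. We call a test
\defn{sensitive} if the count $c$ differs between the two runs. Whether a
test is sensitive depends only on the earlier outcomes.

\begin{lemma}\label{lem:coupling}
For every sequence of outcomes, the two counts in each test differ by at
most one, and at most $R\tau$ sensitive tests are hits.
\end{lemma}

\begin{proof}
View the secret state as a multiset of (item, age) pairs. The two states are
equal until the streams differ. At that step, one stream has $\bot$ and the
other has $+x$ or $-x$ for some item $x$. Afterwards, either the states are
still equal, or one of them is the other plus a single \emph{extra} pair
$(x,z)$. Equal states remain equal forever. We claim that, in the second
case, the states differ by one extra pair $(x,z)$ until they become equal,
and that $z$ never decreases.

Insertions, and deletions of items other than $x$, act in the same way on
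both states. Line~\ref{line:charge} acts on each pair separately, so it
keeps a single extra pair and does not decrease its age. It remains to
consider a deletion of $x$. Let $A$ be the multiset of ages of the records
with item $x$ in the smaller state.
\begin{itemize}
\item If $A$ is empty, the extra pair is removed and the states become
equal.
\item If $z\ge\min A$, both runs remove a pair $(x,\min A)$, and the extra
pair is unchanged.
\item If $z<\min A$, the larger state loses $(x,z)$ and the smaller state
loses $(x,\min A)$. The extra pair is now $(x,\min A)$, which is older than
before.
\end{itemize}
This proves the claim, so counts differ by at most one. A test is sensitive
only if the extra pair lies in the tested tier and $x\in q$. If such a test
is a hit, then $z$ increases by one. Since $0\le z\le R\tau$, this happens
at most $R\tau$ times.
\end{proof}

There may be many sensitive misses. The next lemma shows that a small
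payment at each sensitive hit covers them too.

\begin{lemma}\label{lem:onetest}
Let $s\ge1$ and $\gamma>0$ satisfy $s\gamma\le1/8$, and let
$\theta=6s^2\gamma^2$. Let $p,p'\in(0,1)$ be such that $p/p'$ and
$(1-p)/(1-p')$ both lie in $[e^{-\gamma},e^{\gamma}]$. Then
\[
e^{-\theta}\,p'\left(\frac p{p'}\right)^{s+1}
+(1-p')\left(\frac{1-p}{1-p'}\right)^{s+1}\le1 .
\]
\end{lemma}

\begin{proof}
Let $Z$ equal $p/p'$ with probability $p'$, and $(1-p)/(1-p')$ otherwise.
Then $\mathbb E Z=1$. Put $\mu=\min\{p',1-p'\}$. The assumptions give
$|p-p'|\le(e^\gamma-1)\mu\le1.1\gamma\mu$, so
\[
\operatorname{Var}Z=\frac{(p-p')^2}{p'(1-p')}
\le\frac{1.21\gamma^2\mu^2}{\mu/2}\le2.5\gamma^2p'.
\]
On $[e^{-\gamma},e^\gamma]$, the second derivative of $z^{s+1}$ is at most
$2s^2e^{1/8}$. Taylor's theorem at $z=1$ gives
\[
\mathbb E Z^{s+1}\le1+e^{1/8}s^2\operatorname{Var}Z\le1+3s^2\gamma^2p'.
\]
The left side of the claimed inequality equals
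$\mathbb E Z^{s+1}-(1-e^{-\theta})\,p'(p/p')^{s+1}$. We have $\theta<0.1$,
so $1-e^{-\theta}\ge0.9\theta$. We also have $(s+1)\gamma\le1/4$. Hence the
subtracted term is at least $0.9\,\theta\,e^{-1/4}p'\ge3s^2\gamma^2p'$.
\end{proof}

We state the privacy bound for several instances at once, because
Section~\ref{sec:sqrt} needs this. Theorem~\ref{thm:main} uses $J=1$.

\begin{lemma}\label{lem:privacy}
Run $J$ instances of the data structure on the same stream, with a common
analyst who sees all outcomes. Suppose that instance $j$ has parameters
$R_j,\tau_j$ and noise scale
\[
b_j\ge\frac1\eps\max\left\{5\sqrt{JR_j\tau_j\ln(1/\delta)},\ 16\ln(1/\delta)\right\}.
\]
Then the joint sequence of outcomes is $(\eps,\delta)$-private.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the distributions of the outcome sequence under $\sigma$
and $\sigma'$. Each instance makes a bounded number of tests, so we can pad
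the sequence to a fixed length with dummy misses. Let $Z_i$ be the ratio of
the conditional probabilities of the $i$-th outcome under $P$ and $P'$.
Thus $P/P'=\prod_iZ_i$.

Put $s=2\ln(1/\delta)/\eps\ge1$ and $\theta_j=6s^2/b_j^2$. Note that
$s/b_j\le1/8$. Define $Y_i=e^{-\theta_j}Z_i^{s+1}$ if test $i$ is a
sensitive hit of instance $j$, and $Y_i=Z_i^{s+1}$ otherwise.

Condition on the first $i-1$ outcomes. If test $i$ is not sensitive, then
$Y_i=1$. Otherwise, by Lemma~\ref{lem:coupling}, its argument differs by one
between the two runs. Shifting $\mathrm{Lap}(b_j)$ by one changes the
probability of any event by a factor of at most $e^{1/b_j}$. So
Lemma~\ref{lem:onetest} applies with $\gamma=1/b_j$, and the conditional
expectation of $Y_i$ under $P'$ is at most $1$. It follows that
$\mathbb E_{P'}\prod_iY_i\le1$.

Lemma~\ref{lem:coupling} applies to each instance separately. So for every
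outcome sequence, the sum of $\theta_j$ over all sensitive hits is at most
\[
\sum_jR_j\tau_j\theta_j\le\frac{6s^2\eps^2}{25\ln(1/\delta)}\le\ln(1/\delta).
\]
Therefore
$\mathbb E_P[(P/P')^s]=\mathbb E_{P'}[(P/P')^{s+1}]\le1/\delta$. By Markov's
inequality, $P/P'$ exceeds $e^\eps$ with probability at most
$e^{-s\eps}/\delta=\delta$ under $P$. Hence $P(S)\le e^\eps P'(S)+\delta$
for every event $S$. The roles of $\sigma$ and $\sigma'$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The answers are functions of the outcomes, so privacy follows from
Lemma~\ref{lem:privacy}. The run is good with probability at least
$1-\beta$, and then Lemma~\ref{lem:accuracy} gives
$\alpha=O(Rb\log(M/\beta))$. Substituting $R=O(\log T)$ and
$\tau=O(\log(NT)/\zeta^2)$ gives the stated bound. There are at most $M$
tests, and each test or update takes $O(N+T)$ arithmetic operations. We may
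assume that $1/\zeta$ is an integer, so that all weights are rational
numbers of polynomial length.
\end{proof}

\section{Framework for Private Dynamic Algorithms from Counting Queries}\label{sec:framework}

Our applications solve a problem exactly on the public weights, and then
check that the solution and a certificate of its optimality carry over to
the secret data. A \defn{checker} of size $F$ is a deterministic procedure
$\mathcal C$ that maps weights $w$ to a list of at most $F$ counting
queries. Algorithm~\ref{alg:framework} runs the checker until its queries
cause no hit. The loop is in the style of the iterative constructions
of~\cite{GRU12}.

\begin{algorithm}[t]
\caption{$\mathsf{Release}(\sigma_t,\mathcal C)$}\label{alg:framework}
\begin{algorithmic}[1]
\State $\mathsf{Update}(\sigma_t)$.
\Repeat
  \State Compute the list $\mathcal C(w)$ from the current weights.
  \State Call $\mathsf{Query}(q)$ for each $q$ in this list.
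\Until{this pass over the list caused no hit}
\State \Return $w^{(t)}=w$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:framework}
Run Algorithm~\ref{alg:framework} at every time step with
$Q=F(\tau+1)T$, and abort if more than $(\tau+1)T$ passes are needed in
total. This algorithm is $(\eps,\delta)$-private. With probability at least
$1-\beta$, it does not abort, and
\begin{equation}\label{eq:cert}
|w^{(t)}(q)-D_t(q)|\le\zeta D_t(q)+\alpha
\qquad\text{for all $t$ and all }q\in\mathcal C(w^{(t)}).
\end{equation}
Up to a constant factor, $\alpha$ is the bound of Theorem~\ref{thm:main}
with $F$ in place of $Q$.
\end{theorem}

\begin{proof}
The loop is an analyst that sees only the outcomes of tests, so
Lemma~\ref{lem:privacy} gives privacy. Suppose that the run is good. If
another pass were needed after $(\tau+1)T$ passes, then fewer than $T$ of
those passes would have ended a time step. So more than $\tau T$ of them
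would contain a hit, contradicting Lemma~\ref{lem:halving}.

The weights do not change during a pass without hits. So the last pass of
step $t$ asks exactly the queries $\mathcal C(w^{(t)})$ and answers them
with $w^{(t)}$. Lemma~\ref{lem:accuracy} gives~\eqref{eq:cert}. Finally,
$\log Q=O(\log(FT\log N/\zeta))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:synth}]
Use the checker that always returns $\mathcal F$.
\end{proof}

\section{$k$-Core Decomposition}\label{sec:kcore}

For a graph stream, $w$ is a public weighted graph on $V$. Write
$\deg_w(v,S)$ for the total weight of the pairs $\{v,u\}$ with
$u\in S\setminus\{v\}$. The checker runs the peeling algorithm of Matula and
Beck~\cite{MB83} on $w$. Starting from $S_1=V$, it picks a vertex
$v_i\in S_i$ that minimizes $\deg_w(v_i,S_i)$, calls this minimum $d_i$, and
sets $S_{i+1}=S_i\setminus\{v_i\}$. For every $i$ and every $u\in S_i$, it
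lists the query consisting of the pairs between $u$ and $S_i\setminus\{u\}$.
This is at most $n^2$ queries. We release the ordering $v_1,\dots,v_n$ and
the estimates
\[
\hat k(v_i)=\max_{j\le i}d_j .
\]

\begin{proof}[Proof of Theorem~\ref{thm:kcore}]
Apply Theorem~\ref{thm:framework} with $\zeta\le1/3$. Fix a time step, and
write $G$ and $w$ for the graph and the released weights.
By~\eqref{eq:cert}, for all $j$ and all $u\in S_j$,
\[
(1-\zeta)\deg_G(u,S_j)-\alpha\le\deg_w(u,S_j)\le(1+\zeta)\deg_G(u,S_j)+\alpha .
\]

Fix $v=v_i$, and choose $j\le i$ with $d_j=\hat k(v)$. Every $u\in S_j$ has
$\deg_w(u,S_j)\ge d_j$, and so $\deg_G(u,S_j)\ge(d_j-\alpha)/(1+\zeta)$.
Since $v\in S_j$, we get $\hat k(v)\le(1+\zeta)k(v)+\alpha$.

For the other direction, let $C\ni v$ induce a subgraph of minimum degree
$k(v)$, and let $v_h$ be the first vertex of $C$ in the ordering. Then
$h\le i$ and $C\subseteq S_h$. Hence
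\[
\hat k(v)\ge d_h\ge(1-\zeta)\deg_G(v_h,S_h)-\alpha\ge(1-\zeta)k(v)-\alpha .
\]

Finally, the number of later neighbors of $v$ is
\[
\deg_G(v,S_i)\le\frac{d_i+\alpha}{1-\zeta}
\le\frac{(1+\zeta)k(v)+2\alpha}{1-\zeta}\le(1+3\zeta)k(v)+3\alpha .
\]
Replacing $\zeta$ with $\zeta/3$ proves the theorem.
\end{proof}

\section{Densest Subgraph}\label{sec:dense}

We use the linear programming duality for densest
subgraph~\cite{Cha00}. Given nonnegative rational weights $w$ on pairs, let
$\hat\rho$ be the maximum over nonempty $S$ of the weight inside $S$ divided
by $|S|$. In polynomial time, one can find a set $S$ that attains
$\hat\rho$, together with numbers $f(e,v)\ge0$ for $v\in e$ such that
\[
f(e,u)+f(e,v)=1\ \text{ for all }e=\{u,v\},\qquad
\sum_{e\ni v}w(e)f(e,v)\le\hat\rho\ \text{ for all }v .
\]
The checker computes $S$ and $f$. Let $I=\lceil1/\zeta\rceil$. The checker
lists the query $q_S$ of all pairs inside $S$, and the queries
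\[
q_{v,i}=\{e\ni v: f(e,v)\ge i/I\}\qquad(v\in V,\ 1\le i\le I).
\]
This is $nI+1$ queries. We release $S$ and $\hat\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Theorem~\ref{thm:framework} with $\zeta\le1/3$, and fix a time step
with edge set $E$. By~\eqref{eq:cert} for $q_S$, we have
$\hat\rho|S|\le(1+\zeta)|E(S)|+\alpha$. Thus
\begin{equation}\label{eq:primal}
\hat\rho\le(1+\zeta)\rho(S)+\alpha\le(1+\zeta)\rho^*+\alpha .
\end{equation}

Let $\bar f(e,v)=\lfloor If(e,v)\rfloor/I$. This is the fraction of indices
$i$ for which $e\in q_{v,i}$. Averaging~\eqref{eq:cert} over the queries
$q_{v,1},\dots,q_{v,I}$ gives, for every vertex $v$,
\[
(1-\zeta)\sum_{e\in E,\,e\ni v}\bar f(e,v)
\le\sum_{e\ni v}w(e)\bar f(e,v)+\alpha\le\hat\rho+\alpha .
\]
Every pair $e=\{u,v\}$ satisfies
$\bar f(e,u)+\bar f(e,v)\ge1-1/I\ge1-\zeta$. Summing over the vertices of a
densest set $U$ therefore gives $(1-\zeta)^2|E(U)|\le(\hat\rho+\alpha)|U|$.
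That is, $\hat\rho\ge(1-\zeta)^2\rho^*-\alpha$.

Together with~\eqref{eq:primal}, this shows that $\hat\rho$ is a
$(2\zeta,\alpha)$-approximation of $\rho^*$, and that
\[
\rho(S)\ge\frac{(1-\zeta)^2\rho^*-2\alpha}{1+\zeta}\ge(1-3\zeta)\rho^*-2\alpha .
\]
Replacing $\zeta$ with $\zeta/3$ proves the theorem.
\end{proof}

\section{Optimal Purely Additive Error}\label{sec:sqrt}

\subsection{Upper Bound}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Let $J=\lceil\log_2T\rceil$. Run $J$ instances of the relevant algorithm,
where instance $j$ has relative error $\zeta_j=2^{-j}$ and failure
probability $\beta/J$. Multiply every noise scale by $\sqrt J$, and set each
$\nu$ from the new scale. Lemma~\ref{lem:privacy} gives privacy.
Lemmas~\ref{lem:drop}--\ref{lem:accuracy} are unaffected. So there is a
known $B=\tO(1/\eps)$ with $B\ge1$ for which the following holds with
probability at least $1-\beta$: for every true value $c$ and every $j$, the
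estimate $\hat c_j$ of instance $j$ is a
$(\zeta_j,B/\zeta_j)$-approximation of $c$.

Release any $c'\ge0$ such that each $\hat c_j$ is a
$(\zeta_j,B/\zeta_j)$-approximation of $c'$, or $0$ if there is none. These
conditions are linear in $c'$, and on the event above $c$ satisfies them.
For every $j$, we then have
\[
|c-c'|\le\zeta_j(c+c')+2B/\zeta_j\le2\zeta_jc+\tfrac12|c-c'|+2B/\zeta_j ,
\]
and so $|c-c'|\le4\zeta_jc+4B/\zeta_j$. If $c\le4B$, then $j=1$ gives error
at most $16B$. Otherwise, since $c\le T$, some $\zeta_j$ lies in
$[\sqrt{B/c},\,2\sqrt{B/c})$, and it gives error at most $12\sqrt{Bc}$.
\end{proof}

\subsection{Lower Bound}

We use a reconstruction attack~\cite{DN03} with the Hadamard queries of
Dwork and Yekhanin~\cite{DY08}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The vertices are $v$, $u_1,\dots,u_d$, and a set $K$ of $d+2$ further
vertices. Let $a\in\{0,1\}^d$ be a secret. The stream first inserts a clique
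on $K$. Then, for each $i$, it inserts $\{v,u_i\}$ if $a_i=1$, and has
$\bot$ otherwise. Changing one bit of $a$ gives a neighboring stream.

To evaluate a set $W\subseteq\{1,\dots,d\}$, the stream joins each $u_i$
with $i\in W$ to all of $K$, and afterwards deletes these edges. Consider
the moment at which all of them are present, and let
$a(W)=\sum_{i\in W}a_i$. The set $K\cup\{u_i:i\in W\}\cup\{v\}$ shows that
$k(v)\ge a(W)$. Each $u_i$ with $i\notin W$ has degree at most one, so
$k(v)\le\max\{a(W),1\}\le d$. An estimate of $k(v)$ with error at most
$\sqrt d/40$ therefore gives $a(W)$ with error at most
$\sqrt d/40+1\le\sqrt d/20$.

Let $H$ be a $d\times d$ Hadamard matrix. For each row, the stream evaluates
the set of positive positions and the set of negative positions. This takes
$O(d^3)$ updates in all. If the algorithm succeeds, we obtain a vector $z$
with $\|z-Ha\|_\infty\le\sqrt d/10$. Then
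\[
\|H^{-1}z-a\|_2^2=\|z-Ha\|_2^2/d\le d/100 ,
\]
so rounding $H^{-1}z$ recovers all but at most $d/25$ bits of $a$. For a
uniformly random $a$, the expected fraction of wrong bits is thus at most
$1/25+1/10=0.14$.

Now fix all bits except $a_i$, and let $p_0$ and $p_1$ be the probabilities
of a wrong guess when $a_i=0$ and when $a_i=1$. Privacy gives
$1-p_1\le ep_0+1/10$ and $1-p_0\le ep_1+1/10$. Hence
$(p_0+p_1)/2\ge0.9/(1+e)>0.24$, a contradiction.

For the last claim, let $d$ be the largest power of two that is at most
$(80\zeta)^{-2}$. We have shown that $\zeta d+\alpha>\sqrt d/40$, while
$\zeta d\le\sqrt d/80$. So $\alpha>\sqrt d/80=\Omega(1/\zeta)$.
\end{proof}

\section{Conclusion}

We showed that adaptively chosen counting queries on fully dynamic data can
be answered privately with relative error $\zeta$ and additive error
$\tO(1/(\eps\zeta))$. A potential argument like the one behind level data structures
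limits the average exposure of a record, and tiers extend this limit to
every record. The same guarantee follows for coreness values, low out-degree
orderings and densest subgraphs. For coreness, the trade-off between the two
kinds of error is optimal up to logarithmic factors when $\eps$ is constant.

Our algorithms need $\delta>0$, protect single updates rather than the whole
history of an item, and take time polynomial in the domain size. We have not
optimized the logarithmic factors or run experiments. It remains open
whether the same error is possible with $\delta=0$, and whether the graph
algorithms can be given polylogarithmic update time.

\end{document}
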